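\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\title{The Least Redundancy of Codes without Running Synchronization Errors
for a Bernoulli Source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A code has recovery time $L$ if its decoder, whatever errors have occurred,
works correctly once it has received $L$ correct letters in a row. Khodak's
uniform on the output codes have this property, with redundancy of order
$L^{-1}$. We find the least redundancy $R(L)$ among all codes with recovery
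time $L$. For almost all Bernoulli sources with $m$ letters it equals
$L^{-m-2}$, up to powers of $\ln L$. For every source
$R(L)\lesssim L^{-3}\ln^2L$, and here the exponent $3$ cannot be increased.

These exponents are attained with codewords of equal length, each decoded
together with its predecessor, and also by codes that recover from insertions
and deletions. If codewords of length $L$ are decoded one at a time, then
$R\gtrsim L^{-1}$ for every dictionary and every way of parsing, unless the
letters of the source are equiprobable.
\end{abstract}

\section{Introduction}

Let a source emit independent letters $X_1,X_2,\ldots$ of the input alphabet
$\{1,\ldots,m\}$, $m\ge2$, with positive probabilities $p=(p_1,\ldots,p_m)$.
Put $\alpha_a=-\ln p_a$, let $\alpha_*$ and $\alpha^*$ be the least and the
greatest of these numbers, and let $H=\sum_ap_a\alpha_a$ be the entropy. An
input word $A$ has a length $|A|$, a probability $p(A)$, a profile
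$k(A)\in\mathbb Z^m$ (the vector of its letter counts), and an information
\[
I(A)=-\ln p(A)=k(A)\cdot\alpha .
\]

A code consists of an encoder and a decoder. The encoder is any measurable map
from infinite messages to infinite sequences over an output alphabet of
$n\ge2$ letters. The decoder reads such a sequence and, after each letter,
emits an input word, possibly empty, determined by what it has read. In the
absence of errors the emitted words must spell the message. If $J_t$ is the
number of letters emitted in the first $t$ steps, the \emph{redundancy} is
\[
R=\liminf_{t\to\infty}\frac{t}{\E J_t}-\frac{H}{\ln n}.
\]
For word-based (variable-to-variable) codes this is the usual quantity.

We say that a code has \emph{recovery time} $L$ if the following holds for
every pattern of errors: at any step at which the latest $L$ letters were
received correctly, the decoder emits the same word as it would without
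errors. Such a code has no running synchronization error, since a wrong letter
affects only $L$ steps. Let $R(L)$ be the infimum of the redundancies of all
codes with recovery time $L$.

G.~L.~Khodak \cite{Khodak} constructed word-based codes with
$R\lesssim\bar N^{-5/3}$, where $\bar N$ is the average delay; see also
\cite{BDS}. In such codes one error can spoil an arbitrarily long part of the
message. For this reason he also studied uniform on the output codes, which
map a complete prefix-free set of words to codewords of one length $L$. They
have recovery time $L$. He showed that they achieve $R\lesssim L^{-1}$, and
sketched a proof that $R\gtrsim L^{-1}$ unless all $p_a$ are equal. The best
codes of this kind are those of Tunstall \cite{Tunstall}, and the asymptotics
of their redundancy are known precisely \cite{SG,DRS}. Savari \cite{Savari}
found that, for very predictable sources, dictionaries that are not
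prefix-free can do better than Tunstall's. If no recovery is required, the
redundancy can decay exponentially with the delay \cite{SMFZ}. These results
leave open how much the absence of running errors must cost. For general
Bernoulli sources we know of no earlier upper bound on $R(L)$ of order below
$L^{-1}$, and of no earlier positive lower bound.

We prove that for almost all sources, in the sense of Lebesgue measure on
$(p_1,\ldots,p_{m-1})$,
\begin{equation}\label{main}
L^{-m-2}\ln^{-4m-4}L\ \lesssim\ R(L)\ \lesssim\ L^{-m-2}\ln^{2m+4}L
\end{equation}
(Corollaries \ref{cor:up} and \ref{cor:low}). Thus redundancy $R$ requires a
recovery time of about $R^{-1/(m+2)}$, in place of $R^{-1}$. For every source
$R(L)\lesssim L^{-3}\ln^2L$, and for every $m$ there are sources for which the
exponent $3$ is best possible (Corollary \ref{cor:liouville}). The lower
bounds allow any encoder and any dependence of the decoder on time. The upper
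bounds need only one fixed table, applied to pairs of adjacent codewords of
equal length. At the cost of further logarithms the code can be made to
recover from insertions and deletions as well (Theorem \ref{thm:indel}). A
table applied to single codewords of length $L$ gives $R\gtrsim L^{-1}$,
whatever its words are (Theorem \ref{thm:dict}). This extends Khodak's lower
bound to all dictionaries. Our tables are obtained by random choice, and our
encoder works on segments of about $L/R$ letters, so the gain is in recovery
time and not in encoding delay.

The exponent in (\ref{main}) can be explained informally as follows. Changing
a block of $L$ code letters typically changes the profile of the decoded text
by an integer vector $v$ of size about $\sqrt L$. The information then changes
by $v\cdot\alpha$, which cannot be much less than $\varepsilon=L^{-(m-1)/2}$.
So the difference between the decoded information and the code length performs
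a random walk with steps $\varepsilon$. A window of $L$ letters can absorb a
difference of order $L$. Keeping the walk in a strip of this width costs
$\varepsilon^2/L^2$ per block, or $\varepsilon^2/L^3$ per letter.

Several ideas are borrowed. Sliding-window decoders are the standard way to
limit error propagation in constrained coding \cite{ACH}, and random trellis
codes for lossy compression go back to \cite{VO}. The cost of confinement to a
strip is the mechanism behind the Brunet--Derrida correction for branching
walks \cite{BD,BG}. Fluctuations of information obstruct codings between
Bernoulli shifts in \cite{Parry,HP}. The passage from Diophantine conditions
to zero-free regions in Section 4 follows \cite{FRV}, and synchronization by
markers is classical \cite{Gilbert,GG}.

Below, $c$ and $C$ are positive constants that depend only on the source and
on $n$ (in Theorem \ref{thm:low}, also on the form $z$). They may change from
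line to line. The parameters $L$ and $\ell$ are always sufficiently large, and
$f\lesssim g$ means $f\le Cg$. We write $|v|$ for the maximum norm of a vector
and $\|x\|$ for the distance from $x$ to $\mathbb Z$.

\section{Relation between redundancy and the distribution of code letters}

The results of this section are used in Section 7. Fix a code with recovery
time $L$ and put $\lambda=L\ln n$. If two transmitted sequences agree in their
latest $L$ letters at some step, the decoder emits the same word for both,
because one is a corrupted form of the other. Cut the transmitted sequence
into blocks $B_1,B_2,\ldots$ of $L$ letters, and add an independent, uniformly
distributed dummy block $B_0$. The text emitted during block $t$ is then
\[
A_t=g_t(B_{t-1},B_t)
\]
for some function $g_t$. On pairs that are never transmitted we let $g_t$ be
the empty word.

\begin{lemma}\label{lem:entropy}
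Let $\Delta>R\lambda H^{-1}\ln n$. Every positive integer has a multiple $T$
such that the word $W=A_1\cdots A_T$ satisfies
\begin{equation}\label{entropy}
T(\lambda-\Delta)\le\E I(W)\le\mathsf H(B_1,\ldots,B_T)\le T\lambda,
\end{equation}
where $\mathsf H$ is the Shannon entropy in natural units.
\end{lemma}

\begin{proof}
A value of $(B_1,\ldots,B_T)$ determines $W$, and it can occur only if the
message begins with $W$. Its probability is therefore at most $p(W)$. This
gives the last two inequalities for every $T$, and also
$\E|W|\le T\lambda/\alpha_*$. By Hoeffding's inequality,
$\sup_j(|I(X_1\cdots X_j)-jH|-\delta j)$ has a finite mean for each
$\delta>0$. Hence $\E I(W)=H\,\E|W|+o(T)$.

Put $\bar N=L/(R+H/\ln n)$. Since $J_t$ is monotone,
$\limsup\E|W|/T=\bar N$ along the multiples of any integer. So
$\limsup\E I(W)/T=H\bar N\le\lambda$. Finally,
$\lambda-H\bar N=R\bar N\ln n<\Delta$.
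\end{proof}

Fix $\Delta$ and $T$ satisfying (\ref{entropy}), and let $d$ divide $T$. For
$1\le s\le S=T/d$, the $s$-th \emph{group of size} $d$ consists of the blocks
$B_{(s-1)d},\ldots,B_{sd}$. It determines the word
$W_s=A_{(s-1)d+1}\cdots A_{sd}$. Let $\PP_d$ be the joint law of a uniformly
chosen $s$ and the blocks of the $s$-th group. Let $\U_d$ be the corresponding
law when all blocks are independent and uniform.

\begin{lemma}\label{lem:tv}
The probabilities of any event under $\PP_d$ and $\U_d$ differ by at most
$\sqrt{d\Delta}$.
\end{lemma}

\begin{proof}
By (\ref{entropy}), the Kullback--Leibler divergence of $(B_0,\ldots,B_T)$
from the uniform law is at most $T\Delta$. The groups with odd $s$ are
disjoint, so their divergences add up to at most $T\Delta$. The same holds for
even $s$. Thus the divergence of $\PP_d$ from $\U_d$ is at most $2d\Delta$,
and Pinsker's inequality applies.
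\end{proof}

The next lemma shows that words which are rare in the source are rarely
emitted, however the encoder places the boundaries.

\begin{lemma}\label{lem:rare}
Let $0<\sigma\le1$, and let $\varphi_1,\ldots,\varphi_S$ be nonnegative
functions on words with
$\sum_{A:\,\varphi_s(A)>0}p(A)e^{\varphi_s(A)}\le\sigma^2$ for every $s$. Then
the mean of $\varphi_s(W_s)$ under $\PP_d$ is at most $C\sigma dL$.
\end{lemma}

\begin{proof}
Consider all lists, including the empty one, of indices $s_1<\cdots<s_q$, gaps
$r_1,\ldots,r_q\ge0$, and words $D_1,\ldots,D_q$ with $\varphi_{s_i}(D_i)>0$.
A list \emph{occurs} if the message begins with $r_1$ arbitrary letters, then
$D_1$, then $r_2$ arbitrary letters, then $D_2$, and so on. This has
probability $\prod_ip(D_i)$. Let $Z$ be the sum of
$\prod_i\exp(\varphi_{s_i}(D_i)-\sigma r_i)$ over the lists that occur. Then
\[
\E Z\le\Bigl(1+\frac{\sigma^2}{1-e^{-\sigma}}\Bigr)^S\le e^{2\sigma S}.
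\]
The words $W_s$ with $\varphi_s(W_s)>0$ form one such list, so
$Z\ge\exp(\sum_s\varphi_s(W_s)-\sigma|W|)$. Jensen's inequality gives
$\sum_s\E\varphi_s(W_s)\le\sigma(\E|W|+2S)\le C\sigma SdL$.
\end{proof}

In particular, taking indicators of sets of words $\cF_s$, we get for $d\le L$
\begin{equation}\label{rare}
\max_s\sum_{A\in\cF_s}p(A)\le e^{-c\ln^2L}
\quad\Longrightarrow\quad\PP_d(W_s\in\cF_s)\le L^{-2}.
\end{equation}

\begin{lemma}\label{lem:strip}
If $d\Delta\le1$ and $d\le e^{\lambda/3}$, then for every $b>0$
\[
\U_d\bigl(|I(W_s)-d\lambda|>b\lambda\bigr)\le5/b+\sqrt{d\Delta}.
\]
\end{lemma}

\begin{proof}
The word $W_s$ has at most $e^{(d+1)\lambda}$ possible values. Put
$\varphi_s(A)=\max(0,I(A)-(d+2)\lambda)$ on these values and $\varphi_s=0$
elsewhere. Lemma \ref{lem:rare} applies with $\sigma^2=e^{-\lambda}$. It shows
that under $\PP_d$ the positive part of $I(W_s)-d\lambda$ has mean at most
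$2\lambda+1$. By (\ref{entropy}), the mean of $I(W_s)-d\lambda$ is at least
$-1$. So the mean of its absolute value is at most $4\lambda+3\le5\lambda$.
Apply Markov's inequality and Lemma \ref{lem:tv}.
\end{proof}

\section{On small values of linear forms}

\begin{condition}\label{cond}
There is $c>0$ such that for all nonzero $v\in\mathbb Z^m$ and all integers
$q\ge1$
\begin{align}
|v\cdot\alpha|&\ge c\,|v|^{1-m}\ln^{-2}(2|v|),\label{dio1}\\
\max_{a<m}\|q\alpha_a/\alpha_m\|&\ge c\,(q\ln^22q)^{-1/(m-1)}.\label{dio2}
\end{align}
\end{condition}

\begin{lemma}\label{lem:ae}
Almost all sources satisfy Condition \ref{cond}.
\end{lemma}

\begin{proof}
Put $\theta_a=\alpha_a/\alpha_m$. The source is recovered from
$(\theta_1,\ldots,\theta_{m-1})\in(0,\infty)^{m-1}$ by $p_a=e^{-s\theta_a}$,
where $s$ is the unique root of $\sum_ae^{-s\theta_a}=1$. This map is smooth,
so it takes null sets to null sets. It is thus enough to treat almost all
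$\theta$ in a bounded box. There, for $\delta\le1/2$, the set
$\{|v\cdot\theta|<\delta\}$ has measure $O(\delta/|v|)$, and the set
$\{\max_{a<m}\|q\theta_a\|<\delta\}$ has measure $O(\delta^{m-1})$. The series
$\sum_v|v|^{-m}\ln^{-2}(2|v|)$ and $\sum_q(q\ln^22q)^{-1}$ converge. By the
Borel--Cantelli lemma, for almost all $\theta$ both inequalities hold with
finitely many exceptions. Their left sides are nonzero almost everywhere, so
the exceptions are removed by decreasing $c$.
\end{proof}

The condition also holds whenever $\alpha$ is proportional to a basis of a
real number field of degree $m$ \cite[Chapter V]{Cassels}. An example is the
binary source with $p_2=p_1^{\sqrt2}$.

For complex $s$ and real $\xi$ put
\[
\Lambda(s)=\sum_ap_ae^{-s\alpha_a},\qquad
\kappa(\xi)=\operatorname{Re}\,(1-\Lambda(i\xi))
=\sum_ap_a(1-\cos\xi\alpha_a).
\]
Since $1-\Lambda(s)=Hs+O(|s|^2)$, we can fix $\xi_0>0$ such that
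$\kappa(\xi_0)>0$ and
\begin{equation}\label{nearzero}
|1-\Lambda(s)|\ge H|s|/2\qquad(|s|\le2\xi_0).
\end{equation}
Call a number $\Xi$ \emph{admissible} for $\ell$ if $\xi_0\le\Xi\le\ell^m$ and
$\kappa(\xi)\ge\ell^{-1}\ln^2\ell$ for all $\xi\in[\xi_0,\Xi]$.

\begin{lemma}\label{lem:adm}
For every source, $\Xi=\xi_0$ is admissible for all large $\ell$. Under
Condition \ref{cond}, so is $\Xi=c\,\ell^{(m-1)/2}\ln^{-m-1}\ell$ for some
$c>0$.
\end{lemma}

\begin{proof}
The first claim holds because $\kappa(\xi_0)>0$. For the second, let
$\xi\ge\xi_0$ and $\kappa(\xi)<\delta^2$, where $\delta=\ell^{-1/2}\ln\ell$.
Then $\|\xi\alpha_a/2\pi\|\le C\delta$ for all $a$. The integer $q$ nearest to
$\xi\alpha_m/2\pi$ satisfies $1\le q\le C\xi$ and
$\|q\alpha_a/\alpha_m\|\le C\delta$ for all $a$. By (\ref{dio2}),
$q\ln^22q\ge c\delta^{1-m}$. Hence $\xi>c\,\ell^{(m-1)/2}\ln^{-m-1}\ell$.
\end{proof}

\section{An estimate for the probability of words with given information}

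Let $\Xi$ be admissible for $\ell$. Put
\begin{equation}\label{param}
\varepsilon=\Xi^{-1}\ln\ell,\qquad\eta=\ell^{-2m-4},
\end{equation}
so that $\ell^{-m}\le\varepsilon\le C\ln\ell$. Let $\gamma$ be the normal
density with mean $0$ and variance $\varepsilon^2$. Define
\[
F(y)=\sum_Ap(A)\,\gamma(I(A)-y),
\]
where the sum is over all words, including the empty one.

\begin{lemma}\label{lem:renewal}
If $\ell/2\le y\le\ell^3$, then $|HF(y)-1|\le\eta$.
\end{lemma}

\begin{proof}
We have $\gamma(u)=\frac1{2\pi i}\int e^{-su+\varepsilon^2s^2/2}\,ds$ along
any vertical line. For $\operatorname{Re}s>0$ the series
$\sum_Ap(A)e^{-sI(A)}$ converges absolutely to $(1-\Lambda(s))^{-1}$.
Therefore
\[
F(y)=\frac1{2\pi i}\int_{\operatorname{Re}s=1/y}
\frac{e^{sy+\varepsilon^2s^2/2}}{1-\Lambda(s)}\,ds .
\]
Put $\beta=\ell^{-1}\ln^{3/2}\ell$, so that $\beta\ge1/y$. Consider the
rectangle $-\beta\le\operatorname{Re}s\le1/y$, $|\operatorname{Im}s|\le\Xi$.
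In its part with $|\operatorname{Im}s|\le\xi_0$ we have (\ref{nearzero}). In
its part with $|\operatorname{Im}s|\ge\xi_0$ we have
\[
|1-\Lambda(s)|\ge\kappa(\operatorname{Im}s)-C\beta\ge\beta .
\]
So the only pole in the rectangle is $s=0$, and its residue is $1/H$.

Replace the right side of the rectangle by the other three sides. On the whole
new contour
$|e^{\varepsilon^2s^2/2}|\le2e^{-\varepsilon^2(\operatorname{Im}s)^2/2}$. The
left side contributes at most $C\Xi\beta^{-1}e^{-\beta y}$, where
$\beta y\ge\frac12\ln^{3/2}\ell$. The horizontal sides contribute at most
$Ce^{-(\ln^2\ell)/2}$. On the two remaining rays
$|1-\Lambda(s)|\ge1-\Lambda(1/y)\ge c/y$, so they contribute at most
$Cy\varepsilon^{-1}e^{-(\ln^2\ell)/2}$. Each of these bounds decays faster
than any power of $\ell$.
\end{proof}

\section{Construction of the code}

We allow codewords of unequal lengths, since they are needed in Section 6.

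\begin{theorem}\label{thm:up}
Let $\Xi$ be admissible for $\ell$, and define $\varepsilon,\eta$ by
(\ref{param}). Let $\cB$ be a prefix-free set of output words, called blocks,
with lengths between $\ell$ and $\ell'\le\ell^2$, such that
$\sum_{B\in\cB}n^{-|B|}\ge1-\eta$. Then there is a code with
\[
R\lesssim\varepsilon^2\,\ell'^{\,2}\,\ell^{-5}
\]
whose code sequences are concatenations of blocks. Its decoder emits text only
at the end of a block $B'$. The text is a word $g(B,B')$ of length $O(\ell')$
that depends only on $B'$ and on the preceding block $B$.
\end{theorem}

\begin{proof}
Put $\lambda(B)=|B|\ln n$, and call $e^{-\lambda(B)}\le2^{-\ell}$ the weight
of $B$. Let
\[
N=\lfloor c_0\ell^4\varepsilon^{-2}\rfloor,\qquad
K=\lceil2\alpha^*N/\ell\rceil,\qquad D=2\ell'\ln n,
\]
where $c_0$ is a small constant chosen below. Both $N$ and $K$ are bounded by
powers of $\ell$, and $K\eta\le1$. The message will be encoded in segments of
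$N$ letters.

a) \emph{The table.} For each input word of length at most
$\ell/(4\log_2m)$, including the empty word, reserve one block. Call these
blocks \emph{literal}. There are at most $2^{1+\ell/4}$ of them, so their
total weight is less than $\eta$.

Let $Q=\lceil\alpha^*/\eta\rceil$ and $h=\alpha^*/Q\le\eta$. For $0\le i<Q$
put
\[
\Psi_{ia}=[ih,(i+1)h)\cap[0,\alpha_a),\qquad
\nu_i=H^{-1}\sum_ap_a\operatorname{mes}\Psi_{ia}.
\]
Then $\sum_i\nu_i=1$ and $\nu_i\ge c\eta$. From the remaining blocks form
disjoint classes $\cB_0,\ldots,\cB_{Q-1}$ with weights
\begin{equation}\label{weights}
w_i\ge(1-3\eta)\nu_i .
\end{equation}
This can be done by filling the classes one at a time, because the available
weight is at least $1-2\eta$ and the total overshoot is at most
$Q2^{-\ell}<\eta$.

For $B\in\cB_i$, $B'\in\cB_{i'}$, and a nonempty word $A$ with last letter
$a$, define
\[
G(B,B',A)=\int_{\Psi_{i'a}}\gamma\bigl(I(A)-\psi+ih-\lambda(B)\bigr)\,d\psi,
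\qquad
q(B,B',A)=\frac{p(A)\,G(B,B',A)}{(1+\eta)\,\nu_{i'}} .
\]
Separating the last letter of $A$ and using Lemma \ref{lem:renewal}, we obtain
\[
\sum_Ap(A)G(B,B',A)
=\sum_ap_a\int_{\Psi_{i'a}}F\bigl(\lambda(B)-ih+\psi-\alpha_a\bigr)\,d\psi
\le(1+\eta)\nu_{i'} .
\]
Thus $\sum_Aq(B,B',A)\le1$. Choose the entries $g(B,B')$ for all such pairs
independently. A nonempty word $A$ with $I(A)\le D$ is chosen with probability
$q(B,B',A)$, and the empty word takes the remaining probability. If $B'$ is
literal, let $g(B,B')$ be the word for which $B'$ was reserved, for every $B$.
All other entries are empty.

b) \emph{An auxiliary Markov chain.} Fix a segment $x=x_1\cdots x_N$ and write
$I_j=I(x_1\cdots x_j)$. We define a chain that does not depend on the table.
Its states are pairs $(j,B)$ with $B$ in some class $\cB_i$. The \emph{level}
of such a state is $I_j-ih$. The chain starts at $(0,B_0)$, where $B_0$ is
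drawn from $\cB_0$ with probability proportional to its weight.

To make a step from $(j,B)$, draw an independent $u$ with density $\gamma$ and
put $y=I_j-ih+\lambda(B)+u$. If $y\notin(I_j,I_N]$, the chain fails. Otherwise
let $j'$ be the first index with $I_{j'}\ge y$, and let
$i'=\lfloor(I_{j'}-y)/h\rfloor$. Draw $B'$ from $\cB_{i'}$ with probability
proportional to its weight, and move to $(j',B')$. The new level lies in
$[y,y+h)$. The substitution $\psi=I_{j'}-y$ shows that this step has
probability
\begin{equation}\label{step}
G(B,B',x_{j+1}\cdots x_{j'})\,e^{-\lambda(B')}/w_{i'} .
\end{equation}
The chain stops as soon as $I_j\ge I_N-D$. It fails if it has not stopped
after $K$ steps.

Let $\omega=(j_t,B_t)_{t=0}^{\tau}$ be a stopped path of probability
$f(\omega)>0$. Let $i_t$ be the class of $B_t$, and put
\[
A_t=x_{j_{t-1}+1}\cdots x_{j_t},\qquad
Y_t=I_{j_t}-\sum_{r<t}\lambda(B_r).
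\]
Call $\omega$ \emph{good} if its blocks are distinct and $|Y_t|\le\ell/20$ for
all $t$. On a good path
\begin{equation}\label{wordinfo}
\ell/2\le I(A_t)=\lambda(B_{t-1})+Y_t-Y_{t-1}\le D .
\end{equation}
We claim that
\begin{equation}\label{good}
\sum_{\omega\text{ good}}f(\omega)\ge\tfrac12e^{-\ell/40}.
\end{equation}

A standard Brownian motion $\mathsf b_s$ stays in $[-b,b]$ up to time $s$ with
probability at least $\exp(-\pi^2s/8b^2)$. This follows by stopping the
martingale $\cos(\pi\mathsf b_s/2b)\exp(\pi^2s/8b^2)$ at the exit time. Take
$s=K\varepsilon^2$ and $b=\ell/30$, and choose $c_0$ small enough. Then, with
probability at least $e^{-\ell/40}$, the normal variables $u_1,\ldots,u_K$
that drive the chain have all their partial sums in $[-\ell/30,\ell/30]$.

On this event $|u_t|\le\ell/15$, so $I_j<y\le I_j+D\le I_N$ at every step made
before stopping. Also
\[
|Y_t-(u_1+\cdots+u_t)|\le Kh+\alpha^*\le1+\alpha^*,
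\]
and hence $|Y_t|\le\ell/20$. Each step then adds at least $\ell/2$ to $I_j$,
so the chain stops within $K$ steps. Finally, the probability that some block
is repeated is at most $(K+1)^22^{-\ell}/\min_iw_i\le e^{-\ell/2}$. This
proves (\ref{good}).

c) \emph{Some good path agrees with the table.} Call $x$ \emph{plain} if no
word with information at least $\ell/2$ occurs in it at two different places.
Two given windows of $r$ source letters coincide with probability at most
$(\max_ap_a)^r$, even if they overlap. So a random segment is plain with
probability at least $1-e^{-c\ell}$. Let $x$ be plain.

For a good path $\omega$, let $\cE_\omega$ be the event that
$g(B_{t-1},B_t)=A_t$ for all $t$. The entries involved are distinct. By
(\ref{wordinfo}), $\PP(\cE_\omega)=\prod_tq_t>0$, where
$q_t=q(B_{t-1},B_t,A_t)$. Put
\[
Z=\sum_{\omega\text{ good}}f(\omega)\,
\frac{\mathbf 1_{\cE_\omega}}{\PP(\cE_\omega)} .
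\]
By (\ref{good}), $\E Z\ge\frac12e^{-\ell/40}$. We now bound the variance.

If two good paths $\omega,\omega'$ use no common entry of the table, their
events are independent. Suppose that they use a common entry and that their
events are compatible. Then they assign the same word to this entry. Since $x$
is plain, the word occupies the same place in $x$, so the two paths make the
same step $(j,B)\to(j',B')$. If $\mathcal S$ is the set of steps of $\omega$
that $\omega'$ also makes, then
$\PP(\cE_\omega\cap\cE_{\omega'})
=\PP(\cE_\omega)\PP(\cE_{\omega'})/\prod_{t\in\mathcal S}q_t$. Consequently
\begin{equation}\label{var}
\operatorname{Var}Z\le\sum_{\omega\text{ good}}f(\omega)
\sum_{\mathcal S\ne\emptyset}
\frac{\PP(\text{the chain makes all steps of $\omega$ in }\mathcal S)}
{\prod_{t\in\mathcal S}q_t}.
\end{equation}

Split $\mathcal S$ into maximal runs of consecutive steps $t=r+1,\ldots,r'$.
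The chain must make these runs in their order, since $j$ increases. To begin a
run it must draw the block $B_r$, and it must do so after the preceding run,
if any, has ended. Given the past, this has probability at most
$(K+1)e^{-\lambda(B_r)}/\min_iw_i$. By (\ref{weights}) and (\ref{step}), the
probability of step $t$, divided by $q_t$, equals
\[
\frac{(1+\eta)\nu_{i_t}}{w_{i_t}}\cdot\frac{e^{-\lambda(B_t)}}{p(A_t)}
\le e^{5\eta+I(A_t)-\lambda(B_t)} .
\]
By the Markov property, the fraction in (\ref{var}) is at most a product over
the runs, in which each run gives the factor
\[
\frac{(K+1)e^{5K\eta}}{\min_iw_i}
\exp\Bigl(\sum_{t=r+1}^{r'}I(A_t)-\sum_{t=r}^{r'}\lambda(B_t)\Bigr)
\le\ell^C\,e^{Y_{r'}-Y_r-\lambda(B_{r'})}\le e^{-0.55\,\ell}.
\]
Here we used $Y_{r'}-Y_r\le\ell/10$ and $\lambda(B_{r'})\ge\ell\ln2$. There
are at most $K^2$ choices for each run. Therefore
\[
\operatorname{Var}Z\le\sum_{k\ge1}\bigl(K^2e^{-0.55\,\ell}\bigr)^k
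\le e^{-\ell/2},
\]
and Chebyshev's inequality gives $\PP(Z=0)\le e^{-\ell/3}$.

d) \emph{The encoder.} Averaging over $x$, we can fix a table for which the
segments having no good path that agrees with it have total probability at
most $e^{-c\ell}$. The code of every segment will end with a literal block,
and the decoder starts as if it had just read one.

If $x$ has a good path that agrees with the table, send $B_0,\ldots,B_\tau$.
The block $B_0$ produces the empty word, and the others produce
$x_1\cdots x_{j_\tau}$. The rest of $x$ has at most $D/\alpha_*$ letters. Send
it in $O(\ell'/\ell)$ literal blocks, using at least one. Since
\[
\sum_{t=0}^{\tau}\lambda(B_t)=I_{j_\tau}-Y_\tau+\lambda(B_\tau)
\le I(x)+C\ell',
\]
the code of $x$ has at most $I(x)/\ln n+C\ell'^{\,2}/\ell$ letters. Send every
other segment entirely in literal blocks. This adds at most
$N\ell'e^{-c\ell}\le1$ to the mean length.

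The code lengths of the segments are bounded, independent and identically
distributed, with mean at most $NH/\ln n+C\ell'^{\,2}/\ell$. By the law of
large numbers,
$R\le C\ell'^{\,2}/(\ell N)\lesssim\varepsilon^2\ell'^{\,2}\ell^{-5}$.
\end{proof}

\begin{corollary}\label{cor:up}
For every source, $R(L)\lesssim L^{-3}\ln^2L$. Under Condition \ref{cond}, and
hence for almost all sources, $R(L)\lesssim L^{-m-2}\ln^{2m+4}L$.
\end{corollary}

\begin{proof}
Let $\cB$ consist of all output words of length
$\ell=\ell'=\lfloor L/2\rfloor$. The boundaries of the blocks are fixed, so
the code has recovery time $L$. Take $\Xi$ from Lemma \ref{lem:adm}.
\end{proof}

\section{Construction of a code that recovers from insertions and deletions}

The decoder of Corollary \ref{cor:up} finds the boundaries of blocks by
counting letters, as does the decoder of a uniform on the output code. A lost
letter therefore misleads it for good. This can be avoided with no change in
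the exponents.

\begin{theorem}\label{thm:indel}
With larger powers of $\ln L$, both bounds of Corollary \ref{cor:up} are
attained by codes in which the word emitted at each step is one fixed function
of the latest $L$ letters. In these codes a substitution, an insertion or a
deletion affects at most $L$ steps.
\end{theorem}

\begin{proof}
Put $\ell=\lfloor L/(4\ln^2L)\rfloor$ and $\ell'=\lfloor L/4\rfloor$, and
choose $r$ with $4\ell\le n^r<4n\ell$. The \emph{marker} is the word
$0^{r-1}1$, where $0$ and $1$ are two output letters. Two occurrences of the
marker cannot overlap. Call a position a \emph{comma} if a marker ends there
and no marker ends at any of the preceding $\ell-1$ positions.

Let $\cB$ consist of the words $B$ with $|B|\le\ell'$ such that, when $B$ is
written after a marker, the first comma in $B$ is its last position. This
property does not depend on what precedes the marker. The set $\cB$ is
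prefix-free, and its words have length at least $\ell$ and end with a marker.
So in a concatenation of blocks that follows a marker, the commas are exactly
the ends of the blocks.

The sum $\sum_{B\in\cB}n^{-|B|}$ is the probability that $\ell'$ uniformly
random letters, written after a marker, contain a comma. Cut them into pieces
of $2\ell$ letters. A piece contains a comma if exactly one marker lies inside
it and this marker ends at one of its last $\ell-r$ positions. These events
are independent, and each has probability at least
$(\ell-r)n^{-r}(1-2\ell n^{-r})\ge c$. The sum is therefore at least
$1-e^{-c\ln^2L}\ge1-\eta$.

Apply Theorem \ref{thm:up} and Lemma \ref{lem:adm} to $\cB$. Since
$2\ell'+\ell+r\le L$, the latest $L$ letters show whether the current position
is a comma and, if it is, what the last two blocks are. The decoder emits
$g(B,B')$ when it finds two such blocks, and the empty word otherwise. At the
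start its window is filled with copies of a literal block.
\end{proof}

\section{Lower bounds for redundancy}

Fix a nonzero real linear form $z(v)=\sum_az_av_a$ with $z(p)=0$. For a word
$A$ we write $z(A)$ in place of $z(k(A))$. Then $z(X_1\cdots X_j)$ is a random
walk with bounded steps of mean zero and positive variance.

\begin{theorem}\label{thm:low}
Let $n^{-L/8}\le\mu\le1$. Suppose that $|v\cdot\alpha|\ge\mu$ for all
$v\in\mathbb Z^m$ such that
\[
|v|\le\sqrt L\,\ln^2L\quad\text{and}\quad|z(v)|\ge\sqrt L\,\ln^{-3}L .
\]
Then $R(L)\gtrsim\mu^2L^{-3}\ln^{-4}L$.
\end{theorem}

\begin{proof}
We use the notation of Section 2. With a large absolute constant $C_1$, put
\[
\rho=\sqrt L\,\ln L,\quad K_0=\lceil\ln^4L\rceil,\quad
K=K_0\lceil C_1\lambda^2\mu^{-2}\rceil,\quad\Delta=10^{-4}/K .
\]
Note that $K\le e^{\lambda/3}$. It suffices to show that every code with
recovery time $L$ has $R\lambda H^{-1}\ln n\ge\Delta$. Assume the contrary,
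and take a multiple $T$ of $K$ from Lemma \ref{lem:entropy}. Groups of size
$K$ will be called long, and groups of size $K_0$ short. An index $t$ is
\emph{interior} to a group if $B_{t-1}$, $B_t$ and $B_{t+1}$ all belong to it.

Call a word $A$ \emph{regular} if $I(A)\le3\lambda$ and
$\bigl|k(A)-|A|\,p\bigr|\le\rho$. A regular word has $|A|\le CL$ and
$|z(A)|\le C\rho$. The function $g_t$ has at most $e^{2\lambda}$ values. By
Hoeffding's inequality, the probabilities of its irregular values add up to at
most $e^{-\lambda}+CLe^{-c\rho^2/L}\le e^{-c\ln^2L}$. So (\ref{rare}) and
Lemma \ref{lem:tv} give
\begin{equation}\label{irregular}
\U_1(W_s\text{ is irregular})\le L^{-2}+\sqrt\Delta\le L^{-1}.
\end{equation}

In parts a) and b), let $(B_t)$ and $(B'_t)$ be two independent sequences of
independent uniform blocks. Put
\[
A_t=g_t(B_{t-1},B_t),\qquad A'_t=g_t(B'_{t-1},B'_t),\qquad
\tilde A_t=g_t(B'_{t-1},B_t),
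\]
\[
V_t=k(\tilde A_tA_{t+1})-k(A'_t\tilde A_{t+1}).
\]
Thus $V_t$ is the change of profile when the block between $B'_{t-1}$ and
$B_{t+1}$ is changed from $B'_t$ to $B_t$. Call $t$ \emph{active} if the four
words in $V_t$ are regular and $|V_t\cdot\alpha|\ge\mu$.

Suppose that these four words are regular but $t$ is not active. Then
$V_t=bp+e$, with a number $b$ and a vector $|e|\le4\rho$. Since
$|bH+e\cdot\alpha|<1$, we have $|b|\le C\rho$. The hypothesis of the theorem
now gives
\begin{equation}\label{inactive}
|V_t|\le C\rho,\qquad|z(V_t)|<\sqrt L\,\ln^{-3}L\le2\rho/K_0 .
\end{equation}

a) \emph{Active indices are rare.} By Lemma \ref{lem:strip},
$\U_K(|I(W_s)-K\lambda|>500\lambda)\le0.02$. Hence, for at least four fifths
of the long groups, this event has probability at most $0.1$. Fix such a group
and put $\theta=1/(1000\lambda)$. Then
\[
\bigl|\E e^{i\theta I(W_s)}\bigr|\ge0.9\cos\tfrac12-0.1>\tfrac12 .
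\]
For an interior index $t$, let $\chi_t$ be the conditional mean of
$e^{i\theta I(A_tA_{t+1})}$ given $B_{t-1}$ and $B_{t+1}$. Then
$\E|\chi_t|^2=\E\cos(\theta V_t\cdot\alpha)$.

Take the interior indices in one residue class modulo $3$, and condition on
all the other blocks. The words $A_tA_{t+1}$ for these indices become
independent, and the remaining words are fixed. The corresponding variables
$\chi_t$ depend on disjoint pairs of blocks. So
$\frac12\le\prod_t\E|\chi_t|\le\prod_t(\E|\chi_t|^2)^{1/2}$, where $t$ runs
over this class. Squaring and multiplying over the three classes, we get
\[
\sum_{t\text{ interior}}\E\bigl(1-\cos(\theta V_t\cdot\alpha)\bigr)\le6\ln2 .
\]
If $t$ is active, then $\mu\le|V_t\cdot\alpha|\le6\lambda$, and so
$1-\cos(\theta V_t\cdot\alpha)\ge\theta^2\mu^2/4$. The mean number of active
interior indices in this long group is therefore at most
$24\theta^{-2}\mu^{-2}$. This is at most $0.01\,K/K_0$ if $C_1$ is large
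enough. It follows that a short group, chosen uniformly among all short
groups, has an active interior index with probability at most $0.21$.

b) \emph{Short groups follow a prescribed course.} Choose a short group
uniformly and renumber its blocks $0,\ldots,K_0$. Let $\cE$ be the event that
it has no active interior index, that all its words $A_t,A'_t,\tilde A_t$ are
regular, and that $I(A'_1\cdots A'_{K_0})\ge K_0\lambda/2$. By a),
(\ref{irregular}) and Lemma \ref{lem:strip},
\[
\PP(\cE)\ge0.79-3K_0/L-10/K_0-\sqrt{K_0\Delta}\ge3/4 .
\]
Summing the definition of $V_r$ gives, for $1\le t\le K_0$,
\[
k(A_1\cdots A_t)-k(A'_1\cdots A'_t)
=\sum_{r=1}^{t-1}V_r+k(A_1)-k(\tilde A_1)+k(\tilde A_t)-k(A'_t).
\]
Put $j_t=|A'_1\cdots A'_t|$ and $\zeta_t=z(A'_1\cdots A'_t)$. On $\cE$, this
identity and (\ref{inactive}) show that the prefix $P_t=A_1\cdots A_t$ of
$W_s$ satisfies
\begin{equation}\label{follow}
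\bigl||P_t|-j_t\bigr|\le CL,\qquad|z(P_t)-\zeta_t|\le C\rho .
\end{equation}

For each short group $s$, fix values of the blocks $B'_t$ that maximize the
conditional probability of $\cE$. If this maximum is zero, let $\cF_s$ be
empty. Otherwise $j_t$ and $\zeta_t$ are now fixed numbers, and with $j_0=0$
\begin{equation}\label{spacing}
0\le j_t-j_{t-1}\le CL,\qquad j_{K_0}\ge cK_0L .
\end{equation}
Let $\cF_s$ be the set of words of length at most $3K_0\lambda/\alpha_*$ that
have, for every $t$, a prefix $P_t$ satisfying (\ref{follow}). We have shown
that
\begin{equation}\label{often}
\U_{K_0}(W_s\in\cF_s)\ge3/4 .
\end{equation}

c) \emph{The source rarely follows such a course.} By Hoeffding's inequality,
outside an event of probability $e^{-c\ln^2L}$, every subword $A$ of length at
most $CL$ among the first $CK_0L$ letters of the message has $|z(A)|\le\rho$.
If this holds and the message begins with a word of $\cF_s$, then
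\begin{equation}\label{tube}
|z(X_1\cdots X_{j_t})-\zeta_t|\le C\rho\qquad(1\le t\le K_0).
\end{equation}
Let $C_2$ be a large constant. By (\ref{spacing}), we can select at least
$c\ln^2L$ of the numbers $j_t$ at distances at least $C_2\rho^2$ from one
another. The increments of the walk between successive selected places are
independent, and (\ref{tube}) confines each of them to a fixed interval of
length $2C\rho$. By the Berry--Esseen theorem, each does so with probability
at most $1/2$ if $C_2$ is large enough.

Thus the message begins with a word of $\cF_s$ with probability at most
$e^{-c\ln^2L}$. Summing over the $O(K_0L)$ possible lengths, and decreasing
$c$, we get $\sum_{A\in\cF_s}p(A)\le e^{-c\ln^2L}$. By (\ref{rare}) and Lemma
\ref{lem:tv}, $\U_{K_0}(W_s\in\cF_s)\le L^{-2}+0.01$. This contradicts
(\ref{often}).
\end{proof}

\begin{corollary}\label{cor:low}
Under Condition \ref{cond}, $R(L)\gtrsim L^{-m-2}\ln^{-4m-4}L$. Hence
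(\ref{main}) holds for almost all sources.
\end{corollary}

\begin{proof}
By (\ref{dio1}), Theorem \ref{thm:low} applies with any $z$ and
$\mu=cL^{-(m-1)/2}\ln^{-2m}L$. Combine this with Lemma \ref{lem:ae} and
Corollary \ref{cor:up}.
\end{proof}

\begin{corollary}\label{cor:liouville}
For every $m\ge2$ there is a source such that, for each $\sigma>0$, the
inequality $R(L)\ge L^{-3-\sigma}$ holds for infinitely many $L$.
\end{corollary}

\begin{proof}
Take $\alpha$ proportional to $(\theta,1,\ldots,1)$, where $\theta>0$ is a
Liouville number. Put $v'=v_2+\cdots+v_m$ and $z(v)=v_1-p_1(v_1+v')$. For any
$r\ge2$ there are infinitely many fractions $b/q$ with
$0<\delta=|\theta-b/q|\le q^{-r-1}$. Let $L$ be the largest integer with
$\sqrt L\ln^2L\le1/(2q\delta)$. For large $q$ we have $q^r\le L$.

Let $v$ be as in Theorem \ref{thm:low}, so that $|v_1|\delta\le1/(2q)$. If
$v_1b+v'q\ne0$, then $|v_1\theta+v'|\ge1/(2q)$. Otherwise $|z(v)|\le C|v_1|$,
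and $|v_1\theta+v'|=|v_1|\delta\ge c/(q\ln^5L)$. So the theorem applies with
$\mu=cL^{-1/r}\ln^{-5}L$. It remains to take $r>2/\sigma$.
\end{proof}

\begin{remark}
Suppose that the $p_a$ are rational and that some ratio $\alpha_a/\alpha_b$ is
irrational. The integer solutions of $v\cdot\alpha=0$ then span a space of
dimension at most $m-2$, so $z$ can be chosen to vanish on all of them. By the
theorem of Baker and Fel'dman \cite[Theorem 3.1]{Baker}, a nonzero value
$v\cdot\alpha$ has absolute value at least $(2|v|)^{-C}$. Theorem
\ref{thm:low} therefore gives $R(L)\ge L^{-C}$ for every such source.
\end{remark}

We end by showing that the decoder of Corollary \ref{cor:up} cannot do without
the preceding block.

\begin{theorem}\label{thm:dict}
Suppose that the $p_a$ are not all equal. Let each block of $L$ code letters
be decoded by one fixed table, $A_t=g(B_t)$. Then $R\gtrsim L^{-1}$, whatever
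the words in the table and whatever the encoder.
\end{theorem}

\begin{proof}
Enlarge the set of values of $g$ to a dictionary of exactly $e^\lambda$
distinct words, where $\lambda=L\ln n$. Let $u=I(A)-\lambda$ for a uniformly
chosen word $A$ of this dictionary.

a) We show that $\PP(|u|>\delta)\ge\delta$ for some $\delta\in(0,1)$ that
depends only on the source. Put
$\delta_0=\frac13\min(\alpha_*,\alpha^*-\alpha_*)$. The sequence
$I(X_1\cdots X_j)$ visits $[\lambda-\delta_0,\lambda+\delta_0]$ at most once.
It first exceeds $\lambda-2\alpha^*$ at a point not above $\lambda-\alpha^*$.
From there, a bounded number of steps of size $\alpha_*$ leads into the
interval $(\lambda-\alpha^*+\delta_0,\lambda-\delta_0)$, which is longer than
$\alpha_*$. One step of size $\alpha^*$ then leads beyond $\lambda+\delta_0$.
So the probability of a visit is at most $1-c$. For $\delta\le\delta_0$ it
follows that at most $(1-c)e^{\lambda+\delta}$ words have
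$|I(A)-\lambda|\le\delta$. This is at most $(1-\delta)e^\lambda$ for small
$\delta$.

b) Let $\Phi_d=\sum_Wp(W)e^{Y/2}$, where $W$ runs over the \emph{distinct}
concatenations of $d$ dictionary words and $Y=I(W)-d\lambda$. Each term also
equals $e^{-d\lambda-Y/2}$, and there are at most $e^{d\lambda}$ terms. The
probabilities of all words with information in a given unit interval add up to
at most $1+1/\alpha_*$. Treating the ranges $Y<-y$, $Y>y$ and $|Y|\le y$
separately, we obtain
\[
\Phi_d\le Ce^{-y/2}+e^{y/2}\,\PP(|u_1+\cdots+u_d|\le y),
\]
where the $u_i$ are independent copies of $u$. Fix $y\ge1$ with
$Ce^{-y/2}\le1/4$, and put $\sigma=e^{-y/2}/4$. We shall find a bounded $d$
for which the last probability is at most $\sigma$. Then $\Phi_d\le1/2$.

Let $1-\chi$ be the largest probability that $u$ gives to a closed interval of
length $\delta/2$, and let $d_1=\lceil2y/\delta\rceil$. Suppose first that
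$\chi<\min(\delta,\sigma/d_1)$. By a), an interval attaining this probability
contains a point outside $[-\delta,\delta]$. It therefore lies on one side of
$[-\delta/2,\delta/2]$. With probability at least $1-\sigma$ it contains all
of $u_1,\ldots,u_{d_1}$, so we can take $d=d_1$.

Otherwise $\chi$ is bounded below, and we use the Kolmogorov--Rogozin
inequality \cite[Chapter III]{Petrov}. It states that if each of $d$
independent variables gives probability at most $1-\chi$ to every closed
interval of length $b$, then their sum gives probability at most
$Cb'/(b\sqrt{d\chi})$ to every interval of length $b'\ge b$, with an absolute
constant $C$. With $b=\delta/2$ and $b'=2y$, this again gives a bounded $d$.

c) Clearly $\Phi_{Sd}\le\Phi_d^S\le2^{-S}$. The decoded word
$A_1\cdots A_{Sd}$ equals a given $W$ with probability at most $p(W)$. Hence
\[
\E\exp\tfrac12\bigl(I(A_1\cdots A_{Sd})-Sd\lambda\bigr)\le2^{-S}.
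\]
By Jensen's inequality, $\E I(A_1\cdots A_T)<T(\lambda-1/d)$ for every
multiple $T$ of $d$. Lemma \ref{lem:entropy} now gives
$R\lambda H^{-1}\ln n\ge1/d$.
\end{proof}

\end{document}
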